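# Deciding Interpolant and Definition Existence in Substructural and Fuzzy Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monoidal t-norm logic MTL, Łukasiewicz logic and many other substructural logics have valid implications without interpolants, and implicit definitions that cannot be made explicit. We show that the existence of Craig interpolants, deductive interpolants and explicit definitions is decidable in every commutative substructural logic that has weakening or contraction and is axiomatized by finitely many analytic clauses, the algebraic form of structural hypersequent rules. The double negation law may be added. This covers MTL and all extensions of FLew by finitely many 𝒫₃ axioms. The proof shows that the absence of an interpolant is always certified by three finite algebras. By a separate argument, all three problems are coNP-complete in Łukasiewicz logic.

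## I. Introduction

A *Craig interpolant* for formulas φ and ψ is a formula θ in their shared variables such that φ → θ and θ → ψ are valid. A logic has the *Craig interpolation property* (CIP) if every valid implication has one. Without the classical deduction theorem there is a second notion: θ is a *deductive interpolant* if φ ⊢ θ and θ ⊢ ψ. The corresponding property is the DIP. Closely related are *explicit definitions*, which express a variable in terms of prescribed other variables under a given hypothesis.

When these properties hold, an algorithm for validity or consequence also tells us which pairs have an interpolant. When they fail, it does not. One can search for an interpolant, but there are usually infinitely many inequivalent candidates and no evident point at which to stop.

We study this question for extensions of the commutative full Lambek calculus FLe, in particular of its versions FLew with weakening and FLec with contraction. These three logics have the CIP [12], but their extensions often lose it. The central example is MTL, the logic of left-continuous t-norms [8], obtained by adding (p → q) ∨ (q → p) to FLew. It has neither the CIP [19] nor the DIP [14]. Łukasiewicz logic Ł also lacks the CIP [1], [21].

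Our results concern *analytic* logics, defined in Section III. They include MTL, its involutive version IMTL, its pseudocomplemented version SMTL, and their n-potent extensions.

**Theorem 1.** *The existence problems for Craig interpolants, deductive interpolants and explicit definitions are*

*(i) decidable in every analytic logic with weakening or contraction;*

*(ii) in* coN3ExpTime *in every n-potent analytic logic, and in* coN2ExpTime *if the logic is also semilinear;*

*(iii)* coNP*-complete in Ł.*

The algorithm for (i) returns either the required formula or a finite certificate that none exists. We obtain no bound on its running time. No primitive recursive bound can hold throughout the class, since χ is valid iff 1 and χ have a Craig interpolant, and validity in FLec is not primitive recursive [27]. The proof also shows that if amalgamation fails for the algebras of a logic in (i) or (ii), then it fails on finite algebras.

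We first show that an interpolant is missing exactly when there are algebras B₁, B₂ with a common subalgebra A such that no element of A lies between the value of φ in B₁ and the value of ψ in B₂. The main step is to make all three algebras finite at once. For each product w of relevant values on either side, we adjoin to both sides the filter of elements of A above w. There may be infinitely many such filters, but they generate a monoid that is well-quasi-ordered in one of the two directions. This suffices for finiteness. For Ł we use triangulations instead.

## II. Related Work

Interpolant existence without the CIP has been studied for temporal, modal and description logics and for fragments of first-order logic; see the survey [17]. For linear temporal logic, decidability follows from first-order separation of regular languages [25]. Jung and Wolter [16] decide the problem for the guarded and two-variable fragments by reducing it to *joint consistency*, and in the two-variable case by bounding the size of the witnessing models. We use the same two steps, with a common subalgebra in place of a bisimulation.

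Work on substructural logics has concentrated on classifying the logics that have interpolation [9], [14], [19], [21]. We know of no earlier decision procedure for Craig interpolant existence in MTL or Ł.

Analytic hypersequent rules and clauses are due to Ciabattoni, Galatos and Terui [5], [6]. Validity in the resulting logics is decidable in the presence of contraction [26] or weakening [2]. The closest algebraic results establish the *finite embeddability property* (FEP): every finite partial subalgebra embeds in a finite algebra of the same class. Building on phase semantics [24], this was proved for integral residuated lattices by Blok and van Alten [3], and extended in [28], [11] and, to hypersequent axioms, in [10].

Our Theorem 2 passes from one algebra to two algebras with a common subalgebra. It reuses the closed-set construction and the finiteness argument of these papers, and the preservation argument for clauses from [6]. Pairing filters with ideals is familiar from canonical extensions [13]. The new ingredient is the shared monoid of filters, which makes the two finite algebras agree on a whole subalgebra.

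## III. Preliminaries

An *algebra* is a structure (A, ∧, ∨, ·, →, 1, 0, ⊥, ⊤) in which (A, ∧, ∨, ⊥, ⊤) is a bounded lattice, (A, ·, 1) is a commutative monoid, and ab ≤ c iff a ≤ b → c. The constant 0 is arbitrary. We write ¬a for a → 0, and a ↔ b for (a → b) ∧ (b → a). An algebra is

- *integral* if a ≤ 1 for all a;
- *contractive* if a ≤ aa for all a;
- *n-potent*, for n ≥ 1, if aⁿ = aⁿ⁺¹ for all a;
- *involutive* if ¬¬a = a for all a;
- *well-connected* if a ∨ b = 1 implies a = 1 or b = 1.

Formulas are terms in this language. A valuation v *satisfies* χ if 1 ≤ v(χ). A *logic* L is given by a finite set of axioms, and an *L-algebra* is an algebra in which every valuation satisfies them. We write T ⊢ χ if every valuation in an L-algebra that satisfies T satisfies χ. The logic has *weakening*, has *contraction*, or is *n-potent* if all its algebras are integral, contractive, or n-potent, respectively. It is *semilinear* if its well-connected algebras are chains.

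We use the following standard facts [12]. Every algebra is a subdirect product of well-connected ones. The relation ⊢ is finitary, and is recursively enumerable on finite sets of hypotheses. It satisfies the *local deduction theorem*:

T, α ⊢ χ iff T ⊢ (α ∧ 1)ᵏ → χ for some k.

Divide the variables into *left* and *right* variables. A *monomial* is a possibly empty product of left variables. Consider inequalities m ≤ t, where m is a monomial and t is a right variable or 0. An *analytic clause* is a universally quantified implication from a finite conjunction of such inequalities, its *premises*, to a finite non-empty disjunction of them, its *conclusions*. We require that

- each variable of the clause occurs exactly once in the conclusions, taken together;
- 1 ≤ 0 is not a premise.

Here are some examples.

| Property | Clause |
|---|---|
| integral | y ≤ z ⟹ xy ≤ z |
| 0 = ⊥ | x ≤ 0 ⟹ x ≤ z |
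| chain | x ≤ z′ and y ≤ z ⟹ x ≤ z or y ≤ z′ |
| no zero divisors | xy ≤ 0 ⟹ x ≤ 0 or y ≤ 0 |
| contractive | xx ≤ z ⟹ x ≤ z |
| aⁿ ≤ aⁿ⁺¹ | m ≤ z for all m of degree n+1 in x₁,…,xₙ ⟹ x₁⋯xₙ ≤ z |

The next lemma is a form of the correspondence in [5], [6]. A proof is in the appendix.

**Lemma 1.** *For each analytic clause κ there is a formula α(κ) such that every algebra satisfying κ validates α(κ), and every well-connected algebra validating α(κ) satisfies κ.*

A logic is *analytic* if it can be axiomatized by finitely many formulas α(κ), possibly together with ¬¬p → p.

A logic is determined by its well-connected algebras. So the first two clauses in the table give FLew, the first three give MTL, and the first four give SMTL. Adding ¬¬p → p to MTL gives IMTL. More generally, every extension of FLew by finitely many axioms from level 𝒫₃ of the substructural hierarchy is analytic [5], [6]. Our exclusion of the premise 1 ≤ 0 is harmless here, since a clause with that premise holds in all FLew-algebras.

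We also need the usual construction of an algebra from a commutative monoid M. For X ∈ M and C, D ⊆ M, let

X → C = {Y ∈ M : XY ∈ C},  D → C = {Y ∈ M : XY ∈ C for all X ∈ D}.

Let ℱ be a family of subsets of M such that C ∈ ℱ implies X → C ∈ ℱ for all X. Call a set *closed* if it is the intersection of a subfamily of ℱ, the empty intersection being M. Write cl(D) for the least closed superset of D.

**Lemma 2** ([12], [24]). *The closed sets, ordered by inclusion, form an algebra with meet C ∩ D, join cl(C ∪ D), product cl(CD), residual C → D, unit cl{1}, bounds cl(∅) and M, and any closed set as 0. For arbitrary D, E ⊆ M and closed C,*

cl(D) · cl(E) = cl(DE) *and* cl(D) → C = D → C.

## IV. Interpolants and Explicit Definitions

Fix a logic L. We treat the three problems together. An *instance* is a tuple (γ₁, φ₁, γ₂, φ₂, τ) of four formulas and a finite set τ of variables. A *separator* for it is a formula θ over τ with

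γ₁ ⊢ φ₁ → θ and γ₂ ⊢ θ → φ₂.

An *explicit definition* of a variable p over τ under γ is a formula θ over τ with γ ⊢ p ↔ θ.

**Lemma 3.** *The three existence problems reduce in polynomial time to separator existence.*

*Proof.* Explicit definitions are the separators for (γ, p, γ, p, τ).

Now let τ consist of the variables shared by φ and ψ. Craig interpolants are the separators for (1, φ, 1, ψ, τ). Every separator for (φ, 1, 1, ψ, τ) is a deductive interpolant. Conversely, if θ is a deductive interpolant, then some (θ ∧ 1)ᵏ is such a separator by the local deduction theorem. ∎

A *span* consists of an algebra A and embeddings of A into algebras B₁ and B₂. We usually regard A as a common subalgebra. A *witness* for an instance is a span of L-algebras with valuations vᵢ in Bᵢ such that

1. v₁ and v₂ agree on τ and map it into A;
2. vᵢ satisfies γᵢ for i = 1, 2;
3. no a ∈ A satisfies both v₁(φ₁) ≤ a in B₁ and a ≤ v₂(φ₂) in B₂.

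An instance with a witness is *jointly L-consistent*.

**Lemma 4.** *The following are equivalent:*

1. *the instance has no separator;*
2. *it is jointly L-consistent;*
3. *it has a witness in which B₁ and B₂ are well-connected.*

The proof, in the appendix, adapts the classical argument with maximal inseparable pairs of theories [4].

**Example 1.** Let φ = p ∧ ¬p and ψ = r ∨ ¬r. In a chain, either p ≤ r or ¬p ≤ ¬r. Hence φ → ψ is valid in every semilinear logic.

Take for B₁ and B₂ the Łukasiewicz chain {0, ½, 1}, let A = {0, 1}, and give p and r the value ½. Both formulas evaluate to ½. So they have no Craig interpolant in MTL, IMTL or Ł. The same span shows that p has no explicit definition over ∅ under p ↔ ¬p, although this hypothesis has at most one solution in any chain.

For semilinear FLec, take the chain ⊥ < 1 < a < 0 < ⊤. Let ⊥ be absorbing, let aa = 0, and let all other products of two elements strictly above 1 be ⊤. Then ¬a = a, and removing a leaves a subalgebra. The same conclusions follow. ⊣

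## V. Deciding Joint Consistency in Analytic Logics

We prove Theorem 1 (i) and (ii) by showing that witnesses can be chosen finite. Applying the FEP to B₁ and B₂ separately is not enough. It preserves finitely many values, whereas a witness constrains the values of all formulas over τ. The following theorem provides what is needed.

**Theorem 2.** *Let A be a common subalgebra of B₁ and B₂, which are both integral, both contractive, or both n-potent. Let Sᵢ ⊆ Bᵢ be finite. There are finite algebras A′, B₁′, B₂′, embeddings eᵢ : A′ → Bᵢ′ and maps hᵢ : Sᵢ → Bᵢ′ with the following properties.*

*(a) hᵢ is an order embedding and preserves every operation whose arguments and value lie in Sᵢ.*

*(b) For each a ∈ A ∩ S₁ ∩ S₂ there is Z ∈ A′ with h₁(a) = e₁(Z) and h₂(a) = e₂(Z).*

*(c) Let sᵢ ∈ Sᵢ. If some Z ∈ A′ satisfies h₁(s₁) ≤ e₁(Z) and e₂(Z) ≤ h₂(s₂), then some a ∈ A satisfies s₁ ≤ a and a ≤ s₂.*

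*(d) Bᵢ′ satisfies every analytic clause that Bᵢ satisfies. If B₁ and B₂ are involutive, so are B₁′ and B₂′.*

Throughout the proof we assume that Sᵢ contains the four constants. If both algebras are involutive, we also assume that Sᵢ is closed under ¬, which at most doubles its size.

### A. The shared monoid

Filters and ideals are non-empty lattice filters and ideals, not necessarily proper. For filters F, G of A, put

FG = {c ∈ A : c ≥ ab for some a ∈ F, b ∈ G}.

This makes the filters a commutative monoid with unit ↑1. We order them by F ≤ G iff F ⊇ G. The product is monotone.

Let Wᵢ be the submonoid of Bᵢ generated by Sᵢ. For w ∈ Wᵢ define the filter

Uᵢ(w) = {a ∈ A : w ≤ a}.

For every filter F and every c ∈ A we have the following form of Frobenius reciprocity:

c ∈ Uᵢ(w)F iff wa ≤ c for some a ∈ F.  (1)

From left to right this is monotonicity. Conversely, if wa ≤ c, then a → c lies in A and is above w, and (a → c)a ≤ c.

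Let N be the monoid generated by all filters U₁(w) and U₂(w). Define

Mᵢ = Wᵢ × N,

with componentwise product and order. Identify F ∈ N with (1, F), so that N is a submonoid of both M₁ and M₂. Write ⟨w⟩ for (w, ↑1). Define uᵢ : Mᵢ → N by uᵢ(w, F) = Uᵢ(w)F. For X ∈ Mᵢ and F ∈ N,

uᵢ(F) = F and uᵢ(XF) = uᵢ(X)F.  (2)

An ideal J of Bᵢ determines the set

⟦J⟧ = {(w, F) ∈ Mᵢ : wa ∈ J for some a ∈ F}.

We call these sets the *tests* of Mᵢ. They are downward closed, and ⟨w⟩ ∈ ⟦J⟧ iff w ∈ J.

**Lemma 5.** *Let C be a test of Mᵢ and let X ∈ Mᵢ.*

1. *X → C is a test of Mᵢ.*
2. *If uᵢ(X) ∈ C, then X ∈ C.*
3. *For j = 1, 2, the set uⱼ⁻¹(C ∩ N) is a test of Mⱼ.*

*Proof.* Let C = ⟦J⟧ and X = (w, F).

For Point 1, let J′ = {b ∈ Bᵢ : bwa ∈ J for some a ∈ F}. This set contains ⊥ and is downward closed. If bwa and b′wa′ are in J, then so is (b ∨ b′)w(a ∧ a′). Thus J′ is an ideal, and X → C = ⟦J′⟧.

For Point 2, the assumption gives c ∈ Uᵢ(w) and a ∈ F with ca ∈ J. Since w ≤ c, also wa ∈ J.

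For Point 3, note that C ∩ N consists of the members of N that meet the ideal J ∩ A of A. Let J′ be the downward closure of J ∩ A in Bⱼ, which is an ideal. By (1), uⱼ⁻¹(C ∩ N) = ⟦J′⟧. ∎

### B. Finiteness

A quasi-order ⊑ is a *well-quasi-order* (wqo) if every infinite sequence contains terms xⱼ ⊑ xₖ with j < k. Every infinite sequence then has an infinite ascending subsequence, and there is no infinite strictly increasing chain of upward closed sets. Finite products, finite intersections and monotone images of wqos are wqos. The componentwise order on ℕᵈ is a wqo, by Dickson's lemma. Finite sequences over a wqo are well-quasi-ordered by subsequence embedding, by Higman's lemma [15].

**Lemma 6.** *In the integral case, (Mᵢ, ≥) is a wqo. In the contractive case, (Mᵢ, ≤) is a wqo. In the n-potent case, Mᵢ is finite, of size at most double exponential in |S₁| + |S₂| for fixed n.*

*Proof.* In the integral case, adding factors decreases a product. So (Wᵢ, ≥) is a wqo by Dickson's lemma. The maps Uᵢ are monotone, so ≥ is a wqo on the generators of N. Each generator is below the unit. Hence, if one sequence of generators embeds in another with respect to ≥, the product of the first is above that of the second. By Higman's lemma (N, ≥) is a wqo, and therefore so is (Mᵢ, ≥).

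The contractive case needs one further ingredient and is proved in the appendix.

In the n-potent case, Fⁿ is the upward closure of {aⁿ : a ∈ F}, so Fⁿ = Fⁿ⁺¹. An n-potent commutative monoid with g generators has at most (n+1)ᵍ elements. Apply this first to W₁ and W₂, and then to N. ∎

**Lemma 7.** *For each test C of Mᵢ, there are only finitely many sets X → C with X ∈ Mᵢ.*

*Proof.* These sets are downward closed, and X ≤ Y implies X → C ⊇ Y → C. Suppose that X₁, X₂, … give pairwise distinct sets. If ≥ is a wqo, a descending subsequence gives a strictly increasing chain of downward closed sets. If ≤ is a wqo, an ascending subsequence gives a strictly decreasing chain of downward closed sets, whose complements strictly increase. Each case contradicts the respective wqo. ∎

### C. Constructing the finite span

Define three kinds of families:

- 𝒞ᵢ consists of the sets X → ⟦↓s⟧ with X ∈ Mᵢ and s ∈ Sᵢ;
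- 𝒜 consists of the sets C ∩ N with C ∈ 𝒞₁ ∪ 𝒞₂;
- ℬᵢ consists of the members of 𝒞ᵢ and the sets X → uᵢ⁻¹(Z) with X ∈ Mᵢ and Z ∈ 𝒜.

Thus each side receives the tests of the other, restricted to N. By Lemma 5, all members of ℬᵢ are tests. By Lemma 7, the families 𝒞ᵢ are finite, hence so is 𝒜, and hence so are the ℬᵢ.

The next lemma shows that one such exchange suffices. We write ⇝ for residuals computed in N.

**Lemma 8.** *If Z ∈ 𝒜 and F ∈ N, then F ⇝ Z ∈ 𝒜. If C ∈ ℬᵢ, then C ∩ N ∈ 𝒜.*

*Proof.* For C ∈ 𝒞ⱼ we have F ⇝ (C ∩ N) = (F → C) ∩ N, and F → C ∈ 𝒞ⱼ. This proves the first claim. The second holds by definition for members of 𝒞ᵢ. For the other members, (2) gives

(X → uᵢ⁻¹(Z)) ∩ N = uᵢ(X) ⇝ Z,

which is in 𝒜 by the first claim. ∎

The family ℬᵢ is closed under residuals, since Y → (X → C) = XY → C. So Lemma 2 gives finite algebras A′ from (N, 𝒜) and Bᵢ′ from (Mᵢ, ℬᵢ). Denote their closure operators by cl and clᵢ.

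For a ∈ A ∩ S₁ ∩ S₂, let Z(a) = {F ∈ N : a ∈ F}. This set equals ⟦↓a⟧ ∩ N and so belongs to 𝒜. Interpret 0 by Z(0) in A′ and by ⟦↓0⟧ in Bᵢ′. Set

eᵢ(Z) = uᵢ⁻¹(Z) and hᵢ(s) = ⟦↓s⟧.

Preimages commute with intersections, so eᵢ maps closed sets to closed sets. By (1), eᵢ(Z(a)) = hᵢ(a). This proves (b) and shows that eᵢ preserves 0.

**The maps eᵢ are embeddings.** They are injective because eᵢ(Z) ∩ N = Z. We claim that

eᵢ(cl(D)) = clᵢ(D) for every D ⊆ N.  (3)

The left side is closed and contains D, so it contains the right side. Conversely, clᵢ(D) ∩ N is closed in N by Lemma 8, and hence contains cl(D). If uᵢ(X) ∈ cl(D), it follows that uᵢ(X) ∈ clᵢ(D). This last set is an intersection of tests, so X ∈ clᵢ(D) by Lemma 5(2). This proves (3).

Joins, products, the unit and ⊥ are the closures of Z ∪ Z′, ZZ′, {1} and ∅. So eᵢ preserves them by (3) and Lemma 2. Being a preimage map, it preserves meets and ⊤. Finally, for closed Z and Z′,

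eᵢ(Z ⇝ Z′) = {X : uᵢ(X)F ∈ Z′ for all F ∈ Z} = Z → eᵢ(Z′) = eᵢ(Z) → eᵢ(Z′).

The second equality uses (2). The third uses eᵢ(Z) = clᵢ(Z) and Lemma 2.

**Property (a).** A test ⟦J⟧ contains ⟨s⟩ iff s ∈ J, and in that case it contains ⟦↓s⟧. Therefore

hᵢ(s) = clᵢ{⟨s⟩}.

It follows that hᵢ(s) ⊆ hᵢ(t) iff s ≤ t. It also follows, by Lemma 2, that hᵢ preserves products and 1. An ideal contains s ∨ t iff it contains s and t, and every ideal contains ⊥. So hᵢ preserves joins and ⊥. It preserves 0 and ⊤ by definition.

If wa ≤ s and wa′ ≤ t, then w(a ∧ a′) ≤ s ∧ t. Hence ⟦↓s⟧ ∩ ⟦↓t⟧ = ⟦↓(s ∧ t)⟧, and meets are preserved. For residuals,

hᵢ(s) → hᵢ(t) = ⟨s⟩ → ⟦↓t⟧ = ⟦↓(s → t)⟧.  (4)

**Property (c).** From ⟨s₁⟩ ∈ h₁(s₁) ⊆ e₁(Z) we get U₁(s₁) ∈ Z. Moreover Z ⊆ e₂(Z) ⊆ ⟦↓s₂⟧. So the filter U₁(s₁) contains an element a with a ≤ s₂ in B₂. By the definition of U₁, we have a ∈ A and s₁ ≤ a.

### D. Preserving the axioms

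It remains to prove (d).

**Clauses.** Let Bᵢ satisfy the analytic clause κ. Suppose that an assignment of closed sets C(x) to the left variables and D(z) to the right variables satisfies all premises of κ and no conclusion. Put D(0) = ⟦↓0⟧ and J(0) = ↓0.

By Lemma 2, the value of a monomial is the closure of the elementwise product of the corresponding sets C(x). For each conclusion m ≤ t, we can therefore choose elements X(x) ∈ C(x), for x in m, whose product is outside D(t). If t is a variable, we can also choose a test ⟦J(t)⟧ ⊇ D(t) that omits this product.

Every variable occurs exactly once in the conclusions. So these choices define one element X(x) = (w(x), F(x)) for each left variable and one ideal J(z) for each right variable. They satisfy

- m(X) ∈ ⟦J(t)⟧ for each premise m ≤ t;
- m(X) ∉ ⟦J(t)⟧ for each conclusion m ≤ t.

Filters are closed under finite meets. Hence m(X) ∈ ⟦J⟧ holds iff there are a(x) ∈ F(x) such that m(b) ∈ J, where b(x) = w(x)a(x). Taking meets again, we find one choice of the a(x) that works for all premises.

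Now assign b(x) to x in Bᵢ. Assign to each right variable z the join of the elements m(b) over all premises m ≤ z. This join lies in J(z). All premises hold under this assignment, so some conclusion m ≤ t holds. Then m(b) ∈ J(t), and so m(X) ∈ ⟦J(t)⟧, a contradiction.

**Involution.** Let B₁ and B₂ be involutive, and write Oᵢ for the test ⟦↓0⟧ of Mᵢ. By (4), ⟦↓s⟧ = ⟨¬s⟩ → Oᵢ for s ∈ Sᵢ. So each member of 𝒞ᵢ has the form X → Oᵢ.

Recall that Oⱼ = uⱼ⁻¹(Z(0)) for j = 1, 2. By (2), each Z ∈ 𝒜 thus has the form

Z = (X → Oⱼ) ∩ N = G ⇝ Z(0), where G = uⱼ(X).

By (2) again, uᵢ⁻¹(Z) = G → Oᵢ for both values of i. Hence every member of ℬᵢ has the form X → Oᵢ, and every closed set has the form D → Oᵢ = ¬clᵢ(D). Since ¬¬¬c = ¬c in all algebras, Bᵢ′ is involutive. This completes the proof of Theorem 2. ∎

### E. The decision procedure

**Corollary 1.** *Let L be analytic, and suppose that it has weakening, has contraction, or is n-potent. An instance has no separator iff it has a finite witness.*

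*Proof.* A witness excludes a separator by Lemma 4. If there is no separator, the same lemma gives a witness with B₁ and B₂ well-connected. By Lemma 1, both satisfy the clauses defining L.

Apply Theorem 2, with Sᵢ containing the values under vᵢ of all subformulas of the instance and of all variables in τ. By (d) and Lemma 1, B₁′ and B₂′ are L-algebras, and hence so is A′. Give each variable p of the instance the value hᵢ(vᵢ(p)) in Bᵢ′. By (a), each subformula χ then has the value hᵢ(vᵢ(χ)). The three conditions on witnesses follow from (b), (a) and (c), respectively. ∎

*Proof of Theorem 1 (i) and (ii).* By Lemma 3 it suffices to decide separator existence. Separators can be enumerated because ⊢ is recursively enumerable. Finite witnesses can be enumerated because L has finitely many axioms. Run the two searches in parallel. By Corollary 1 exactly one succeeds. This proves (i).

If L is n-potent, then Mᵢ has at most double exponential size by Lemma 6. The elements of Bᵢ′ are subsets of Mᵢ, so the witness has at most triple exponential size. If L is also semilinear, Bᵢ′ is a chain by (d), and so has at most |Mᵢ| + 1 elements. For fixed L, a guessed witness can be checked in time polynomial in its size and that of the instance. This proves (ii). ∎

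An *amalgam* of a span is an L-algebra with embeddings of B₁ and B₂ that agree on A. The L-algebras have the *amalgamation property* if every span has an amalgam. For the commutative logics considered here, this is equivalent to the DIP [12], [20].

**Corollary 2.** *For L as in Corollary 1, the L-algebras have the amalgamation property iff every span of finite L-algebras has an amalgam.*

*Proof.* If amalgamation fails, there are φ ⊢ ψ with no deductive interpolant. Take a finite witness for (φ, 1, 1, ψ, τ), with τ the shared variables. Then v₁ satisfies φ. Taking a = 1 in the third condition shows that v₂ does not satisfy ψ. In an amalgam, v₁ on the variables of φ and v₂ on those of ψ would combine into a counterexample to φ ⊢ ψ. ∎

## VI. Deciding Joint Consistency in Łukasiewicz Logic

We prove Theorem 1 (iii). The standard Ł-algebra is [0,1], with 0 = ⊥, 1 = ⊤, a · b = max(0, a+b−1) and a → b = min(1, 1−a+b). For a rational point x, let den(x) be the least common denominator of its coordinates. We use three known results, for which see [23].

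- *Completeness.* γ ⊢ χ iff every valuation in [0,1] that satisfies γ satisfies χ.
- *McNaughton's theorem.* Formulas define exactly the continuous functions [0,1]ⁿ → [0,1] that have finitely many affine pieces, each with integer coefficients.
- *Unimodular triangulation.* Given finitely many rational polytopes in [0,1]ⁿ, the cube has a rational triangulation with two properties. Each given polytope is a union of simplices. For each n-simplex, the vectors den(x)(x,1), with x a vertex, form a basis of ℤⁿ⁺¹.

### A. Upper bound

**Lemma 9.** *An instance is jointly Ł-consistent iff there are integers d ≥ 1 and k, and valuations v₁, v₂ in [0,1], such that*

1. *v₁ and v₂ agree on τ and map it to multiples of 1/d;*
2. *v₁(γ₁) = v₂(γ₂) = 1;*
3. *k/d < v₁(φ₁) and v₂(φ₂) < (k+1)/d.*

*Proof.* We use Lemma 4. Given such data, the value of a separator would be a multiple of 1/d strictly between k/d and (k+1)/d. So there is no separator.

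Suppose no such data exist. We construct a separator. Let n = |τ|. The set

Gᵢ = {(v(τ), v(φᵢ)) : v(γᵢ) = 1} ⊆ [0,1]ⁿ⁺¹

is a finite union of rational polytopes. The upper envelope of each such polytope, over its projection to [0,1]ⁿ, is a minimum of finitely many rational affine functions. Splitting these envelopes into affine pieces gives finitely many pairs (P, ℓ), with P a rational polytope and ℓ affine, such that

- the graph of ℓ over P lies in G₁;
- each (x, y) ∈ G₁ satisfies x ∈ P and y ≤ ℓ(x) for some pair.

Call these pairs *lower bounds*. In the same way, obtain *upper bounds* from the lower envelopes of the polytopes of G₂. Take a unimodular triangulation in which the polytopes of all bounds are unions of simplices.

Let x be a vertex and d = den(x). Let f(x) be the greatest value of a lower bound defined at x, or 0 if there is none. Let g(x) be the least value of an upper bound defined at x, or 1 if there is none. Let t(x) be the least multiple of 1/d with t(x) ≥ f(x).

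We claim that t(x) ≤ g(x). Otherwise f(x) > 0 and g(x) < 1, so (x, f(x)) ∈ G₁ and (x, g(x)) ∈ G₂. The corresponding valuations, with k = d t(x) − 1, satisfy Points 1–3, contrary to our assumption.

Extend t affinely over each simplex. The result is a continuous function into [0,1]. On each n-simplex its coefficients are integers, because its homogenization takes the integer values den(x)t(x) on a basis of ℤⁿ⁺¹. So t is defined by a formula θ over τ.

If (P, ℓ) is a lower bound, each point of P lies in a simplex contained in P, and t ≥ ℓ at the vertices of that simplex. Hence t ≥ ℓ on P. Likewise t is below every upper bound. By completeness, θ is a separator. ∎

We show that the condition of Lemma 9 can be checked in NP. Introduce an unknown for d·vᵢ(χ), for i = 1, 2 and each χ that is a subformula of the instance or a variable in τ. Constrain these unknowns to lie between 0 and d. For each binary connective, guess which of its two affine cases applies. The condition becomes a linear system of polynomial size, with integer coefficients and two strict inequalities. The unknowns d and k, and those for the variables in τ, must be integers. The others are real.

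To remove strictness, fix the integer part of a solution and maximize the common slack ε ∈ [0,1] of the two strict inequalities. This is a bounded linear program with an integer matrix and an integer right-hand side. By Cramer's rule, its optimum is at least 1/Δ, where Δ is an upper bound on the absolute values of the subdeterminants of the matrix. Such a Δ can be computed in polynomial time and does not depend on the integer part. We may therefore require slack 1/Δ in place of strictness.

Feasibility of mixed integer linear systems is in NP [7]. By Lemmas 3 and 4, the three existence problems are in coNP.

### B. Lower bound

Validity in Ł is coNP-hard [22], and χ is valid iff 1 and χ have an interpolant of either kind.

For definitions, read a Boolean formula γ in conjunctive normal form as an Ł-formula with ∧, ∨ and ¬. Some valuation gives it the value 1 iff it is classically satisfiable. A fresh variable p has an explicit definition over ∅ under γ iff there is no such valuation. This completes the proof of Theorem 1.

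## VII. Conclusion

In analytic logics with weakening or contraction, a missing interpolant or definition always has a finite algebraic certificate. The existence problems are therefore decidable, in particular for MTL. In Łukasiewicz logic they have the same complexity as validity.

The complexity of the problems in MTL remains open, since our proof does not bound the size of the certificate. Hájek's basic logic and product logic are not treated here. Nor are logics whose only structural assumption is a weaker axiom pᵐ → pⁿ, for which Lemma 6 would need a replacement. Without commutativity, the local deduction theorem used for Lemma 4 is no longer available in the form we need.

## References

[1] M. Baaz and H. Veith. Interpolation in fuzzy logic. *Arch. Math. Logic* 38, 1999.

[2] A. R. Balasubramanian, T. Lang and R. Ramanayake. Decidability and complexity in weakening and contraction hypersequent substructural logics. *LICS*, 2021.

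[3] W. J. Blok and C. J. van Alten. The finite embeddability property for residuated lattices, pocrims and BCK-algebras. *Algebra Universalis* 48, 2002.

[4] C. C. Chang and H. J. Keisler. *Model Theory*, 3rd ed. North-Holland, 1990.

[5] A. Ciabattoni, N. Galatos and K. Terui. From axioms to analytic rules in nonclassical logics. *LICS*, 2008.

[6] A. Ciabattoni, N. Galatos and K. Terui. Algebraic proof theory: hypersequents and hypercompletions. *Ann. Pure Appl. Logic* 168, 2017.

[7] M. Conforti, G. Cornuéjols and G. Zambelli. *Integer Programming*. Springer, 2014.

[8] F. Esteva and L. Godo. Monoidal t-norm based logic: towards a logic for left-continuous t-norms. *Fuzzy Sets and Systems* 124, 2001.

[9] W. Fussner. Interpolation in non-classical logics. arXiv:2512.01600.

[10] N. Galatos, V. Greati, R. Ramanayake and G. St. John. Complexities of well-quasi-ordered substructural logics. arXiv:2504.21674.

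[11] N. Galatos and P. Jipsen. Residuated frames with applications to decidability. *Trans. Amer. Math. Soc.* 365, 2013.

[12] N. Galatos, P. Jipsen, T. Kowalski and H. Ono. *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*. Elsevier, 2007.

[13] M. Gehrke and J. Harding. Bounded lattice expansions. *J. Algebra* 238, 2001.

[14] V. Giustarini and S. Ugolini. Blockwise gluings and amalgamation failures in integral residuated lattices. arXiv:2408.17400.

[15] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.

[16] J. C. Jung and F. Wolter. Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments. *LICS*, 2021.

[17] A. Kurucz, F. Wolter and M. Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805.

[18] D. Maclagan. Antichains of monomial ideals are finite. *Proc. Amer. Math. Soc.* 129, 2001.

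[19] E. Marchioni and G. Metcalfe. Craig interpolation for semilinear substructural logics. *Math. Log. Quart.* 58, 2012.

[20] G. Metcalfe, F. Montagna and C. Tsinakis. Amalgamation and interpolation in ordered algebras. *J. Algebra* 402, 2014.

[21] F. Montagna. Interpolation and Beth's property in propositional many-valued logics: a semantic investigation. *Ann. Pure Appl. Logic* 141, 2006.

[22] D. Mundici. Satisfiability in many-valued sentential logic is NP-complete. *Theoret. Comput. Sci.* 52, 1987.

[23] D. Mundici. *Advanced Łukasiewicz Calculus and MV-algebras*. Springer, 2011.

[24] M. Okada and K. Terui. The finite model property for various fragments of intuitionistic linear logic. *J. Symb. Logic* 64, 1999.

[25] T. Place and M. Zeitoun. Separating regular languages with first-order logic. *Log. Methods Comput. Sci.* 12, 2016.

[26] R. Ramanayake. Extended Kripke lemma and decidability for hypersequent substructural logics. *LICS*, 2020.

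[27] A. Urquhart. The complexity of decision procedures in relevance logic II. *J. Symb. Logic* 64, 1999.

[28] C. J. van Alten. The finite model property for knotted extensions of propositional linear logic. *J. Symb. Logic* 70, 2005.

## Appendix

### Proofs for Section III

*Proof of Lemma 1.* Let π be the meet of 1 and the formulas ¬m, for the premises m ≤ 0 of κ. For a right variable z, let z° be the join of the monomials m with m ≤ z a premise, the empty join being ⊥. Put 0° = 0. Let σ simultaneously substitute xπ for each left variable x. Define α(κ) as the join of the formulas

1 ∧ σ(m → t°)

over all conclusions m ≤ t.

Suppose κ holds, and take any valuation. Give each left variable x the value of σ(x), and each right variable z the value of σ(z°). The premises m ≤ z then hold by definition. For a premise m ≤ 0, the monomial m is non-empty and π ≤ 1, so σ(m) ≤ mπ ≤ 0. Hence some conclusion holds, and α(κ) has value 1.

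Conversely, let α(κ) be valid in a well-connected algebra, and take an assignment satisfying the premises. Then π has value 1, so σ changes no values. One of the joinands of α(κ) has value 1. For the corresponding conclusion we obtain m ≤ t° ≤ t. ∎

### Proofs for Section IV

*Proof of Lemma 4.* Clearly Point 3 implies Point 2. Point 2 implies Point 1, since the value of a separator would be an element of A forbidden by the third condition on witnesses.

Assume Point 1. A *theory* is a set of formulas closed under ⊢. Say that a formula θ over τ *separates* a pair (T₁, T₂) of theories if φ₁ → θ ∈ T₁ and θ → φ₂ ∈ T₂. The theories generated by γ₁ and γ₂ are inseparable. By finitarity and Zorn's lemma, they extend to an inseparable pair (T₁, T₂) that is maximal under componentwise inclusion. Write T + α for the theory generated by T and α.

Let Bᵢ be the Lindenbaum algebra of Tᵢ, with canonical valuation vᵢ. It is an L-algebra in which vᵢ(α) ≤ vᵢ(β) iff α → β ∈ Tᵢ.

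**Claim 1.** *T₁ and T₂ contain the same formulas over τ.*

Let α be a formula over τ, and suppose α ∈ T₁ ∖ T₂. By maximality, some θ separates (T₁, T₂ + α). The local deduction theorem gives a power δ of α ∧ 1 with δθ → φ₂ ∈ T₂. Since v₁(δ) = 1, also φ₁ → δθ ∈ T₁. So δθ separates (T₁, T₂), a contradiction.

Suppose α ∈ T₂ ∖ T₁. Then some θ separates (T₁ + α, T₂), and φ₁ → (δ → θ) ∈ T₁ for a power δ of α ∧ 1. Since v₂(δ) = 1, the formula δ → θ separates (T₁, T₂), again a contradiction.

**Claim 2.** *B₁ and B₂ are well-connected.*

For a, b ≤ 1 we have (a ∨ b)²ᵏ ≤ aᵏ ∨ bᵏ. By the local deduction theorem, it follows that

(T + α) ∩ (T + β) = T whenever (α ∧ 1) ∨ (β ∧ 1) ∈ T.

Suppose v₁(α) ∨ v₁(β) = 1 and neither joinand is 1. Then α, β ∉ T₁. So some θ separates (T₁ + α, T₂), and some θ′ separates (T₁ + β, T₂). By the displayed equality, φ₁ → (θ ∨ θ′) ∈ T₁. Also (θ ∨ θ′) → φ₂ ∈ T₂, which contradicts inseparability. The argument for B₂ is the same, with θ ∧ θ′.

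By Claim 1, the map v₁(θ) ↦ v₂(θ), for θ over τ, is an isomorphism between the subalgebras generated by v₁(τ) and v₂(τ). Identify them and call the result A. The first two conditions on witnesses hold by construction. The third holds because every element of A is the value of a formula over τ and the pair is inseparable. ∎

### Proofs for Section V

*Proof of Lemma 6, contractive case.* Let E be the disjoint union of the sets of exponent vectors S₁ → ℕ and S₂ → ℕ. Put e ⊑ e′ if e and e′ belong to the same side, have the same support, and satisfy e ≤ e′ componentwise. Then E is a finite disjoint union of copies of orders ℕᵈ, and so is a wqo.

A vector e on side i determines a product w(e) ∈ Wᵢ. By contraction, e ⊑ e′ implies w(e) ≤ w(e′). Hence (Wᵢ, ≤) is a wqo, and g(e) = Uᵢ(w(e)) defines a monotone map from E onto the generators of N. For a finite sequence ρ over E, let g(ρ) be the product of the images of its entries.

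Every filter satisfies F ≤ FF, since ab ≥ (a ∧ b)² ≥ a ∧ b. Thus F ≤ Fᵏ for all k ≥ 1.

Maclagan's theorem [18] states that the upward closed subsets of ℕᵈ contain no infinite antichain under inclusion. They contain no infinite strictly increasing chain either, so they are well-quasi-ordered by ⊇. Taking a finite product, the same holds for the upward closed subsets of E.

For finite sequences over E, put ρ ≼ ρ′ if

- ρ embeds in ρ′ in the sense of Higman's lemma, and
- every entry of ρ′ is above some entry of ρ.

The second condition says that the upward closure of the entries of ρ contains that of the entries of ρ′. So ≼ is an intersection of two wqos, and is a wqo.

Suppose ρ ≼ ρ′. Map each position of ρ′ used by the embedding to its preimage in ρ. Map each other position to any position of ρ whose entry is below it. This map is surjective, and it sends each entry to one below it. Using F ≤ Fᵏ to repeat factors, and then monotonicity, we obtain g(ρ) ≤ g(ρ′).

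Therefore (N, ≤) is a monotone image of a wqo. It is a wqo, and so is Mᵢ = Wᵢ × N. ∎
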